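\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\Rd{{\mathbb R^d}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The collapse of a multidimensional aggregation patch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In an active scalar equation a density is moved by a velocity field that it generates itself. A basic class of solutions is that of patches, which are constant on a moving domain and vanish outside it. Vortex patches of the planar Euler equation exist for all time, and by the theorems of Chemin \cite{Ch} and of Bertozzi and Constantin \cite{BC} their boundaries stay smooth. Turning the Biot--Savart field through a right angle gives the aggregation equation with Newtonian potential, a model for swarms and for vortex densities in superconductors which makes sense in every dimension. Its patches have a finite life: the mass is conserved while the volume decreases linearly to zero.

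This paper is about what is left at the blowup time. Bertozzi, Laurent and L\'eger \cite{BLL} constructed the patch solutions and computed their collapse. A ball shrinks to a point and an ellipse to a segment, and in their simulations other shapes concentrate on branched skeletons of codimension one. Bertozzi, Garnett, Laurent and Verdera \cite{BGLV} then proved that a $C^{1+\gamma}$ boundary remains $C^{1+\gamma}$ at all times before the blowup. See \cite{CMOV} for other kernels and \cite{CM} for $C^2$ boundaries. The estimates in these papers degenerate at the blowup time and give no information on the limit.

It is expected that patches concentrate on sets of lower dimension; see the introductions of \cite{HL,CO,CM}. Apart from explicit solutions, this was known in two situations. Hmidi and Li \cite{HL} treated planar patches $\{|x_2|\le f(x_1)\}$, where $f$ has compact support and $f'$ is small in a H\"older norm. These collapse onto segments of the axis of symmetry. Cantero and Orobitg \cite{CO} solved the problem on the line, where trajectories are explicit. There an open set collapses to a sum of point masses, while compact sets produce every measure supported on a compact null set. For a general smooth patch in dimension $d\ge2$ it was, to our knowledge, not known that the limit is a singular measure. The vanishing of the volume does not imply this, since sets of small volume may spread evenly through a cube.

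We prove that every patch, in every dimension, collapses to a singular measure, and that every compactly supported singular measure arises in this way. If the initial patch is open, the limit lives on a set of codimension at least $1/3$, and at least $2/3$ in the plane. For the part of the limit that is formed by the collision of a continuum of mass we obtain codimension at least one, which is sharp. No symmetry or smallness is assumed.

The difficulty is that the Lipschitz norm of the velocity is not integrable up to the blowup time. However, all the $L^p$ norms of its gradient with $p<\infty$ are. So we estimate the flow along typical trajectories only, in the manner of Crippa and De Lellis \cite{CDL} and of Caravenna and Crippa \cite{CC}. The dimension estimate resembles Bourgain's theorem on harmonic measure \cite{Bo}, for which gaps independent of $d$ are the subject of the recent preprints \cite{H1,H2}. We do not use those results.

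\subsection{The main results}

Let $d\ge2$ and let $N$ be the Newtonian potential, normalized by $\Delta N=\delta_0$. The aggregation equation is
\begin{equation}\label{agg}
\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad v=-\nabla N*\rho .
\end{equation}
If $\rho(\cdot,0)=\chi_{D_0}$ for a bounded Borel set $D_0$, the solution is
$$
\rho(\cdot,t)=\frac1{1-t}\,\chi_{D_t},\qquad D_t=X_t(D_0),\qquad 0\le t<1,
$$
where $X_t$ is the flow of $v$. As $t\to1$ the maps $X_t$ converge uniformly to a continuous map $X_1$ (see Section \ref{secflow}). Hence $\rho(\cdot,t)$ converges weakly to the \emph{limit measure}
$$
\mu=(X_1)_\#(\chi_{D_0}\,da).
$$
If $D_0$ is open, the support of $\mu$ is the \emph{skeleton} $K=X_1(\overline{D_0})$, which is the Hausdorff limit of $\overline{D_t}$. We write $|E|$ for Lebesgue measure. For a measure $\nu$, we write $\dim\nu\le s$ if $\nu$ vanishes outside a Borel set of Hausdorff dimension at most $s$.

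\begin{theorem}\label{main}
Let $D_0\subset\Rd$ be a bounded $C^{1+\gamma}$ domain. Then the skeleton has zero volume and
$$
\dim\mu\le d-\tfrac13 .
$$
If $d=2$, then $\dim\mu\le\frac43$.
\end{theorem}

Theorem \ref{main} is contained in the next two statements. The first determines all possible limits.

\begin{theorem}\label{sing}
\begin{enumerate}
\item[(a)] The limit measure of every bounded Borel set $D_0$ is singular with respect to Lebesgue measure. If $D_0$ is open, then $|K|=|\partial D_0|$. If $D_0$ is a $C^{1+\gamma}$ domain, there are $C=C(D_0)$ and $c=c(d)>0$ such that
\begin{equation}\label{tube}
|\{x:\dist(x,K)<r\}|\le C\exp\bigl(-c\sqrt{\log(1/r)}\,\bigr),\qquad 0<r<1 .
\end{equation}
\item[(b)] Every finite positive singular measure with compact support is the limit measure of a bounded Borel set.
\end{enumerate}
\end{theorem}

By part (b), no dimension bound below $d$ holds for all Borel sets. It is enough, however, that the patch be open.

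\begin{theorem}\label{drop}
If $D_0$ is a bounded open set, then $\dim\mu\le d-\frac13$. If moreover $d=2$, then $\dim\mu\le\frac43$.
\end{theorem}

To state the last result, disintegrate the initial mass according to its final position:
$$
\chi_{D_0}\,da=\int\nu_\xi\,d\mu(\xi),
$$
where $\nu_\xi$ is a probability measure carried by $D_0\cap X_1^{-1}(\xi)$. Call $\xi$ a \emph{collision point} if $\nu_\xi$ has no atoms, and let $\mu_c$ be the restriction of $\mu$ to the set of collision points.

\begin{theorem}\label{coll}
For every bounded Borel set $D_0$ one has $\dim\mu_c\le d-1$. In particular $\dim\mu\le d-1$, unless $X_1$ is injective on some subset of $D_0$ of positive volume.
\end{theorem}

We do not prove that $\dim\mu\le d-1$ for every smooth patch. Theorem \ref{coll} shows what a counterexample would have to look like, and we return to this at the end of the paper. Note also that the dimension bounds concern a set carrying all the mass. For the closed set $K$ we prove only \eqref{tube}.

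\subsection{Outline of the paper}

Section \ref{secflow} extends the flow to $t=1$, and Section \ref{seclemmas} records two estimates for Newtonian fields. Theorem \ref{sing} is proved in Sections \ref{seca} and \ref{secb}. The point is that almost every particle of the vacuum never meets another particle, even at $t=1$, and that these particles end up filling almost all of space.

The dimension estimates compare two rates of compression. In Section \ref{secfreeze} we show that near a point where $\mu(B(\xi,r))\le Mr^{d-\beta}$ the patch has thickness $O((1-t)^{1/\beta})$. In Section \ref{secstrain} we show that the mean of $|\nabla v|$ over the patch is at most $1/(1-t)$, and that this bound can be localized. So infinitesimal lengths typically shrink no faster than $1-t$, which suggests $\beta\ge1$. It remains to pass from infinitesimal to finite lengths. In Section \ref{secdepth} we do so for the distance from a particle to the boundary, with a bounded error, and obtain Theorem \ref{drop}. In Section \ref{seccoll} we do so for distances between colliding particles. There the error can be averaged away, and we obtain Theorem \ref{coll}.

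We end this section with the ellipse \cite[Section 4.1]{BLL}. If $D_0$ has semiaxes $l_1(0)>l_2(0)$, then $D_t$ is an ellipse and
$$
l_1(t)-l_2(t)=l_1(0)-l_2(0),\qquad l_1(t)l_2(t)=(1-t)\,l_1(0)l_2(0).
$$
The flow is linear on $D_0$, and each chord parallel to the minor axis is crushed to a point. Thus $\mu=\mu_c$ is a semicircle law on a segment, and the thickness $l_2(t)$ is comparable to $1-t$. Both rates above are attained with $\beta=1$, and Theorem \ref{coll} is sharp.

\section{The flow up to the blowup time}\label{secflow}

Balls $B(x,r)$ are closed. Unless we say otherwise, $C$ depends only on $d$. We write $\rho_t=\rho(\cdot,t)$.

We use the following result of \cite{BLL}. Let $\rho_0\ge0$ be bounded with compact support, and let $I\ni0$ be a compact interval in $(-\infty,1/\|\rho_0\|_\infty)$. Then \eqref{agg} has a unique compactly supported weak solution in $C(I;L^1)\cap L^\infty(\Rd\times I)$ with datum $\rho_0$. The velocity is bounded, continuous and log-Lipschitz in $x$. Its flow $X_t$ consists of homeomorphisms of $\Rd$, and
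\begin{equation}\label{riccati}
\rho_t(X_t(a))=\frac{\rho_0(a)}{1-t\rho_0(a)}\qquad\text{for a.e. }a .
\end{equation}

On $I$ the field $v$ lies in $L^\infty(I;W^{1,2}_{\rm loc})$ and has bounded divergence. By the theory of DiPerna and Lions \cite{DL}, a bounded weak solution of the linear continuity equation for such a field is continuous in time with values in $L^1_{\rm loc}$, and is the image of its datum under the flow. Since $\operatorname{div}v=-\rho$, both $\rho$ and $1+t\rho$ are solutions. Therefore
\begin{equation}\label{push}
(X_t)_\#(\rho_0\,da)=\rho_t\,dx,\qquad (X_t)_\#\bigl((1-t\rho_0)\,da\bigr)=dx .
\end{equation}

From now on $\rho_0$ is a Borel function with $0\le\rho_0\le1$, and $m=\int\rho_0$. By \eqref{riccati},
\begin{equation}\label{Lp}
\|\rho_t\|_p\le m^{1/p}(1-t)^{\frac1p-1},\qquad 1\le p\le\infty,\quad 0\le t<1 .
\end{equation}
The elementary inequality
\begin{equation}\label{sup}
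\|\nabla N*f\|_\infty\le C\|f\|_1^{1/d}\|f\|_\infty^{1-1/d}
\end{equation}
gives $\|v(\cdot,t)\|_\infty\le Cm^{1/d}(1-t)^{\frac1d-1}$. Hence, as was noted in the plane in \cite{HL}, $X_t$ has a limit $X_1$, and
\begin{equation}\label{disp}
\|X_1-X_t\|_\infty\le C\bigl(m(1-t)\bigr)^{1/d}.
\end{equation}
We again call $\mu=(X_1)_\#(\rho_0\,da)$ the limit measure. Put $\lambda=(1-\rho_0)\,da$. From \eqref{push}, and by letting $t\to1$ in it, we get
\begin{equation}\label{vac}
(X_t)_\#\lambda\le dx\quad(0\le t<1),\qquad (X_1)_\#\lambda=dx .
\end{equation}

Both parts of Theorem \ref{sing} rest on the following statement about general bounded solutions.

\begin{theorem}\label{area}
Let $0\le\rho_0\le1$ have compact support. For every Borel set $E$,
\begin{equation}\label{areaf}
|X_1(E)|=\int_E(1-\rho_0)\,da .
\end{equation}
The singular part of $\mu$ is $(X_1)_\#(\chi_{\{\rho_0=1\}}\,da)$, and its absolutely continuous part is $(X_1)_\#(\rho_0\chi_{\{\rho_0<1\}}\,da)$.
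\end{theorem}

\section{Two lemmas on Newtonian fields}\label{seclemmas}

In this section $f$ is bounded and has compact support. Let $Tf=\nabla^2(N*f)$ be the distributional Hessian of its potential. Matrices carry the Hilbert--Schmidt norm. By Plancherel's theorem,
\begin{equation}\label{planch}
\|Tf\|_2=\|f\|_2 .
\end{equation}
Let $\mathcal M$ be the centered Hardy--Littlewood maximal operator, and set
$$
Lf=\bigl(\mathcal M(|Tf|^{d+1})\bigr)^{1/(d+1)},\qquad p_0=2d+2 .
$$
Note that $\mathcal M(|Tf|)\le Lf$ everywhere and $|Tf|\le Lf$ almost everywhere.

\begin{lemma}\label{morrey}
For all $x\ne y$ in $\Rd$ and all $p_0\le p<\infty$,
\begin{equation}\label{asym}
|\nabla N*f(y)-\nabla N*f(x)|\le C\,Lf(x)\,|y-x|,\qquad \|Lf\|_p\le Cp\,\|f\|_p .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is Morrey's inequality with exponent $d+1$ on the ball $B(x,2|y-x|)$. For the second, $\mathcal M$ has norm at most $C$ on $L^q$ for all $q\ge2$, and $T$ has norm at most $Cp$ on $L^p$ for $p\ge2$ \cite[Chapters I and II]{St}.
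\end{proof}

What matters in \eqref{asym} is that $Lf$ is evaluated at only one of the two points. This is the device by which almost everywhere uniqueness of trajectories is proved in \cite{CC}, following a suggestion of Jabin.

\begin{lemma}\label{twoscale}
Let $f\ge0$ and $m_x(u)=\int_{B(x,u)}f$. If $|y-x|\le r$, then
$$
|\nabla N*f(y)-\nabla N*f(x)|\le C\|f\|_\infty^{1-1/d}\,m_x(2r)^{1/d}+Cr\sum_{k\ge2}\frac{m_x(2^kr)}{(2^kr)^d}.
$$
\end{lemma}

\begin{proof}
Apply \eqref{sup} to $f\chi_{B(x,2r)}$. For $|z-x|>2r$ use $|\nabla N(y-z)-\nabla N(x-z)|\le Cr|z-x|^{-d}$ and sum over dyadic annuli.
\end{proof}

\section{Proof of Theorem \ref{sing}, part (a)}\label{seca}

\begin{proof}[Proof of Theorem \ref{area}]
With $C$ as in the first inequality of \eqref{asym}, define
$$
G(a)=C\int_0^1L\rho_t(X_t(a))\,dt\in[0,\infty].
$$
The integrand is lower semicontinuous in $(a,t)$. If $b\neq a$ and $t<1$, Lemma \ref{morrey} gives
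$$
\Bigl|\frac d{dt}\log|X_t(b)-X_t(a)|\Bigr|\le C\,L\rho_t(X_t(a)).
$$
Hence
\begin{equation}\label{sep}
|X_1(b)-X_1(a)|\ge e^{-G(a)}|b-a|\qquad\text{for all }a,b\in\Rd .
\end{equation}
By Minkowski's inequality, \eqref{vac}, \eqref{asym} and \eqref{Lp}, for $p_0\le p<\infty$,
\begin{equation}\label{Gp}
\|G\|_{L^p(\lambda)}\le C\int_0^1\|L\rho_t\|_p\,dt\le Cp\,m^{1/p}\int_0^1(1-t)^{\frac1p-1}dt=C_1p^2m^{1/p},
\end{equation}
where $C_1=C_1(d)$. In particular $\lambda\{G=\infty\}=0$.

Let $E$ be a Borel set. Its continuous image $X_1(E)$ is Lebesgue measurable. If $a\notin E$ and $X_1(a)\in X_1(E)$, then $G(a)=\infty$ by \eqref{sep}. So $X_1^{-1}(X_1(E))$ differs from $E$ by a $\lambda$-null set, and \eqref{vac} gives $|X_1(E)|=\lambda(E)$. This is \eqref{areaf}.

Taking $E=\{\rho_0=1\}$, we see that $(X_1)_\#(\chi_{\{\rho_0=1\}}da)$ is carried by a null set. The measure $\rho_0\chi_{\{\rho_0<1\}}da$ is absolutely continuous with respect to $\lambda$, so by \eqref{vac} its image is absolutely continuous with respect to $dx$.
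\end{proof}

Now let $\rho_0=\chi_{D_0}$, so that $\lambda$ is Lebesgue measure on $\Rd\setminus D_0$. Theorem \ref{area} shows that $\mu$ is singular. If $D_0$ is open, it also gives $|K|=|\overline{D_0}\setminus D_0|=|\partial D_0|$.

It suffices to prove \eqref{tube} for small $r$. By \eqref{vac}, its left side is the measure of the set of $a\notin D_0$ with $\dist(X_1(a),K)<r$. By \eqref{sep}, such a point satisfies either $\dist(a,D_0)\le\sqrt r$ or $G(a)>u$, where $u=\frac12\log(1/r)$. Points of the first kind occupy volume at most $C(D_0)\sqrt r$. By \eqref{Gp}, points of the second kind occupy volume at most $m(C_1p^2/u)^p$. The choice $p=\sqrt{u/(eC_1)}$ makes this equal to $me^{-p}$, and \eqref{tube} follows. \qed

\medskip
In the plane it follows that the skeleton is a curve in the topological sense.

\begin{corollary}
Let $D_0\subset\R^2$ be a bounded connected $C^{1+\gamma}$ domain that is not a disc. Then $K$ is a locally connected continuum of topological dimension one.
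\end{corollary}

\begin{proof}
$K$ is a continuous image of the locally connected continuum $\overline{D_0}$, and it has empty interior. We only have to exclude that it is a point, say the origin. Symmetrizing the kernel gives $\frac d{dt}\int|x|^2\rho_t\,dx=-m^2/(2\pi)$. If $K=\{0\}$, then $\int_{D_0}|x|^2dx=m^2/(2\pi)$. This is the least second moment of a set of area $m$, and only the centered disc attains it.
\end{proof}

\section{Proof of Theorem \ref{sing}, part (b)}\label{secb}

Let $\mu$ be a singular measure of mass $m$ with compact support. We solve the equation backward from $\mu$. Such solutions were constructed in \cite{LZ,SV}, and we include the short argument.

Let $\mu_n$ be mollifications of $\mu$, supported in a fixed ball and converging weakly to $\mu$. Let $\rho^n$ be the solution of \eqref{agg} on $[0,1]$ with $\rho^n_1=\mu_n$. Formula \eqref{riccati}, applied from time $1$ backward, gives $0\le\rho^n_t\le1/(1-t)$. In particular $0\le\rho^n_0\le1$, and the limit measure of $\rho_0^n$ is $\mu_n$. By \eqref{disp} all the $\rho^n_t$ are supported in a fixed ball, and
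\begin{equation}\label{weakrate}
\Bigl|\int\psi\,\rho^n_t\,dx-\int\psi\,d\mu_n\Bigr|\le Cm\,\|\nabla\psi\|_\infty\bigl(m(1-t)\bigr)^{1/d},\qquad\psi\in C_c^\infty .
\end{equation}

On compact subintervals of $[0,1)$ the densities $\rho^n$ and velocities $v^n$ are uniformly bounded, so the functions $t\mapsto\int\psi\rho^n_t$ are equicontinuous. Along a subsequence, $\rho^n_t\to\rho_t$ weak-$*$ in $L^\infty$ for every $t<1$. Since $\nabla N$ is locally integrable, $v^n\to-\nabla N*\rho$ pointwise and boundedly on these subintervals. Thus $\rho$ is a weak solution of \eqref{agg}, bounded on each of them. It is continuous in $L^1$ by \cite{DL}, so it is the solution of Section \ref{secflow} with datum $\rho_0$, and $0\le\rho_0\le1$. By \eqref{weakrate} its limit measure is $\mu$.

Since $\mu$ has no absolutely continuous part, Theorem \ref{area} gives $\int_{\{\rho_0<1\}}\rho_0=0$. Hence $\rho_0$ is the indicator function of a bounded Borel set. \qed

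\section{Trajectories ending at a point of low density}\label{secfreeze}

In the rest of the paper $\rho_0=\chi_{D_0}$. For $0<\beta\le1$ and $M>0$ consider the closed set
$$
A(\beta,M)=\{\xi\in\Rd:\ \mu(B(\xi,r))\le Mr^{d-\beta}\text{ for all }r>0\}.
$$
Let $\Sigma_\beta$ be the complement of $\bigcup_MA(\beta,M)$. At each point of $\Sigma_\beta$ the upper $(d-\beta)$-density of $\mu$ is infinite. By the density theorem \cite[Theorem 6.9]{Ma},
\begin{equation}\label{haus}
\mathcal H^{d-\beta}(\Sigma_\beta)=0 .
\end{equation}
So to bound the dimension we must show that the sets $A(\beta,M)$ carry no mass. The next lemma says that near such a set the motion at scale $r$ has essentially stopped once $1-t$ is small compared with $r^\beta$.

\begin{lemma}\label{freeze}
There is $\eps_0=\eps_0(d,\beta,M)>0$ with the following property. Let $X_1(a)\in A(\beta,M)$ and $r>0$. If $b\in\Rd$ and $t\in[0,1)$ satisfy $1-t\le\eps_0r^\beta$ and $|X_t(b)-X_t(a)|\le r$, then
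\begin{equation}\label{frozen}
\bigl|(X_1(b)-X_1(a))-(X_t(b)-X_t(a))\bigr|\le r/2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $a$, and call a radius $r$ good if the assertion holds for it. If $u$ is good and $1-s\le\eps_0u^\beta$, then the particles lying in $B(X_s(a),u)$ at time $s$ end in $B(X_1(a),2u)$. Thus
\begin{equation}\label{mass}
\int_{B(X_s(a),u)}\rho_s\le M(2u)^{d-\beta}.
\end{equation}
All large radii are good, by \eqref{disp}. It therefore suffices to show that $r$ is good when every $u\ge2r$ is good.

Let $b$ and $t$ be as in the statement, and put $z(s)=X_s(b)-X_s(a)$. For $t\le s<1$, inequality \eqref{mass} holds for all $u\ge2r$. As long as $|z(s)|\le2r$, Lemma \ref{twoscale} with radius $2r$ gives
$$
|z'(s)|\le C_2(1-s)^{\frac1d-1}(Mr^{d-\beta})^{1/d}+C_2Mr^{1-\beta},
$$
with $C_2=C_2(d,\beta)$. The integral of the right side over $[t,1]$ is at most
$$
C_2\bigl(d(M\eps_0)^{1/d}+M\eps_0\bigr)r .
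$$
Choose $\eps_0$ so that this is at most $r/2$. Then $|z(s)|$ never reaches $2r$, and \eqref{frozen} follows.
\end{proof}

\begin{corollary}\label{thin}
Let $X_1(a)\in A(\beta,M)$ and $0\le t<1$. There is $C_3=C_3(d,\beta,M)$ such that:
\begin{enumerate}
\item[(i)] if $X_1(b)=X_1(a)$, then $|X_t(b)-X_t(a)|\le C_3(1-t)^{1/\beta}$;
\item[(ii)] if $D_0$ is open and $a\in D_0$, then $\dist(X_t(a),\partial D_t)\le C_3(1-t)^{1/\beta}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $r$ be the distance to be estimated. We may suppose that $1-t\le\eps_0r^\beta$. In case (i), \eqref{frozen} would give $r\le r/2$, which is absurd. In case (ii), \eqref{mass} gives $|B(0,r)|/(1-t)\le M(2r)^{d-\beta}$, which is the claim.
\end{proof}

\section{The mean strain}\label{secstrain}

Let $P_s=e^{s\Delta}$ be the heat semigroup and $p_s(z)=(4\pi s)^{-d/2}e^{-|z|^2/4s}$ its kernel. Besides $T$ we need the maximal operator
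$$
T^*f=\sup_{s>0}|P_sTf| .
$$

\begin{lemma}\label{maximal}
For every measurable set $E$ of finite measure,
$$
\int_E|Tf|\le|E|^{1/2}\|f\|_2,\qquad\int_ET^*f\le\sqrt2\,|E|^{1/2}\|f\|_2 .
$$
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{planch}. For the second we use Rota's martingale representation \cite{Ro}. Put $g=|Tf|$, so that $T^*f\le\sup_sP_sg$. Let $\mathbb P$ be the $\sigma$-finite law of the Brownian motion $(B_s)$ with generator $\Delta$ and with Lebesgue measure as initial distribution. Fix $s_1>\dots>s_n>0$ and put $Y=g(B_0)$. By the Markov property and the symmetry of $p_s$, the variables
$$
Y_j=P_{s_j}g(B_{s_j})=\E[\,Y\mid B_s,\ s\ge s_j\,]
$$
form a martingale in $L^2(\mathbb P)$, and $\E[Y_j\mid B_0]=P_{2s_j}g(B_0)$. Let $Y^*=\max_jY_j$. Doob's inequality reads
$$
u\,\mathbb P(Y^*>u)\le\int_{\{Y^*>u\}}Y\,d\mathbb P .
$$
Fix $c>0$, integrate over $u>c$, and write $W=(Y^*-c)_+$. We get
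$$
\int\bigl(cW+\tfrac12W^2\bigr)d\mathbb P\le\int YW\,d\mathbb P\le\tfrac12\|g\|_2^2+\tfrac12\int W^2d\mathbb P .
$$
Hence
$$
\int_E\max_jP_{2s_j}g\le\int_{\{B_0\in E\}}Y^*d\mathbb P\le c|E|+\frac{\|g\|_2^2}{2c}.
$$
Optimize in $c$, use \eqref{planch}, and let the times $s_j$ exhaust the positive rationals.
\end{proof}

Since $\nabla v=-T\chi_{D_t}/(1-t)$, the first inequality says that the mean of $|\nabla v|$ over $D_t$ is at most $1/(1-t)$. Asymptotically the same is true for the part of the patch that ends in any given compact set.

\begin{lemma}\label{local}
Let $A$ be compact and $E=D_0\cap X_1^{-1}(A)$. The functions
$$
t\mapsto\int_E|T\chi_{D_t}|(X_t(a))\,da,\qquad t\mapsto\int_ET^*\chi_{D_t}(X_t(a))\,da
$$
are bounded on $[0,1)$. Their upper limits as $t\to1$ are at most $|E|$ and $\sqrt2\,|E|$ respectively.
\end{lemma}

\begin{proof}
Let $(S,\sigma)$ stand for $(|T|,1)$ or $(T^*,\sqrt2)$. By \eqref{push}, $X_t$ multiplies volumes in $D_0$ by $1-t$. So for a Borel set $F\subset D_0$, Lemma \ref{maximal} gives
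\begin{equation}\label{EF}
\int_ES\chi_{X_t(F)}(X_t(a))\,da\le\sigma|E|^{1/2}|F|^{1/2}.
\end{equation}
The choice $F=D_0$ proves boundedness.

We have $P_sTf=-\int_s^\infty\nabla^2P_uf\,du$ and $\int_0^\infty|\nabla^2p_u(z)|\,du=C|z|^{-d}$. Hence, for both operators,
$$
Sf(x)\le C\dist(x,\operatorname{supp}f)^{-d}\|f\|_1 .
$$
Let $\eta>0$ and $F=\{a\in D_0:\dist(X_1(a),A)<\eta\}$. By \eqref{disp}, for $t$ close to $1$ the sets $X_t(E)$ and $X_t(D_0\setminus F)$ are at distance at least $\eta/2$. Then $S\chi_{X_t(D_0\setminus F)}\le C\eta^{-d}(1-t)|D_0|$ on $X_t(E)$. By sublinearity and \eqref{EF}, the upper limit is at most $\sigma|E|^{1/2}|F|^{1/2}$. Finally $F$ decreases to $E$ as $\eta\to0$.
\end{proof}

\section{The distance from a particle to the boundary}\label{secdepth}

In this section we prove Theorem \ref{drop}. The next lemma compares the speed at which the boundary approaches a particle with the strain at that particle. The heat semigroup keeps the constant independent of $d$, as it does in the Lusin type estimates of \cite{ABT}.

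\begin{lemma}\label{oneside}
Let $D$ be a bounded open set, $w=N*\chi_D$ and $x\in D$. Let $y$ be a point of $\partial D$ nearest to $x$, and put $\delta=|y-x|$ and $n=(y-x)/\delta$. Then
\begin{equation}\label{gen}
\frac{\partial_nw(y)-\partial_nw(x)}\delta\le T^*\chi_D(x)+\sqrt2 .
\end{equation}
If $d=2$, then also
\begin{equation}\label{plane}
\frac{\partial_nw(y)-\partial_nw(x)}\delta\le|T\chi_D(x)|+0.49 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be a standard Gaussian vector, and let $H_1(u)=u$ and $H_3(u)=u^3-3u$. For $k=1,3$,
$$
\partial_n^kP_s\chi_D(z)=(2s)^{-k/2}\,\E\bigl[H_k(Z\cdot n)\bigl(\chi_D(z+\sqrt{2s}\,Z)-\tfrac12\bigr)\bigr].
$$
Since $\E|H_1(Z\cdot n)|=\sqrt{2/\pi}$ and $\E H_3(Z\cdot n)^2=6$,
$$
|\partial_nP_s\chi_D|\le\tfrac12\sqrt{2/\pi}\,(2s)^{-1/2},\qquad|\partial_n^3P_s\chi_D|\le\tfrac12\sqrt6\,(2s)^{-3/2}.
$$
The function $g=\partial_nw$ is bounded and continuous, and $\partial_sP_sg=\partial_nP_s\chi_D$. Take $s=\delta^2/2$. Integrating the first bound over $(0,s)$ and the second over $(s,\infty)$, we obtain
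$$
\|g-P_sg\|_\infty\le\tfrac12\sqrt{2/\pi}\,\delta,\qquad\|\partial_n^2P_sg\|_\infty\le\frac{\sqrt6}{2\delta}.
$$
By Taylor's formula for $P_sg$,
$$
\frac{g(y)-g(x)}\delta\le\partial_nP_sg(x)+\sqrt{2/\pi}+\frac{\sqrt6}4 .
$$
The first term on the right is at most $T^*\chi_D(x)$, and the other two add up to less than $1.411<\sqrt2$. This proves \eqref{gen}.

Let $d=2$. After a similarity we may assume, in complex notation, that $x=0$, $y=1$ and $D$ contains the open unit disc. The potential of the disc is quadratic on the closed disc, so it does not contribute to
$$
e=\partial_1w(1)-\partial_1w(0)-\partial_1^2w(0).
$$
For real $u$ we have $\partial_1N(u-z)=\frac1{2\pi}\operatorname{Re}\frac1{u-z}$. Therefore
$$
e=-\frac1{2\pi}\int_{D\cap\{|z|>1\}}k\,dA,\qquad k(z)=\operatorname{Re}\frac1{z^2(z-1)}=\operatorname{Re}\sum_{j\ge3}z^{-j}.
$$
The function $k$ is integrable on $\{|z|>1\}$ and has integral zero there. Writing $z=r^{-1}e^{i\theta}$, we get
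$$
|e|\le\frac1{4\pi}\int_{|z|>1}|k|\,dA=\frac12\int_0^1I(r)\,dr,\qquad I(r)=\frac1{2\pi}\int_0^{2\pi}\Bigl|\sum_{j\ge3}r^{j-3}\cos j\theta\Bigr|\,d\theta .
$$
By Parseval's identity, $I(r)\le(2(1-r^2))^{-1/2}$. Also, $\sum_{j\ge3}r^j\cos j\theta$ is half the Poisson kernel minus $\frac12+r\cos\theta+r^2\cos2\theta$. The Poisson kernel is positive with mean one, and the trigonometric polynomial has mean square at most $5/4$. So $I(r)\le\frac12(1+\sqrt5)r^{-3}$. Use the first bound for $r<\sin(3\pi/8)$ and the second for the remaining $r$. This gives
$$
\int_0^1I(r)\,dr\le\frac{3\pi}{8\sqrt2}+\frac{1+\sqrt5}4\,(3-2\sqrt2)<0.834+0.139<0.98,
$$
and \eqref{plane} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drop}]
If $d\ge3$, let $S=T^*$, $\sigma=\kappa=\sqrt2$ and $\beta=1/3$. If $d=2$, let $S=|T|$, $\sigma=1$, $\kappa=0.49$ and $\beta=2/3$. In both cases
\begin{equation}\label{gap}
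\sigma+\kappa<1/\beta .
\end{equation}
By \eqref{haus} it is enough to show that the compact set $A=A(\beta,M)\cap K$ has $\mu(A)=0$ for every $M$. Let $E=D_0\cap X_1^{-1}(A)$, so that $|E|=\mu(A)$.

For $a\in D_0$ the function
$$
\delta(a,t)=\dist(X_t(a),\partial D_t)=\min_{b\in\partial D_0}|X_t(b)-X_t(a)|
$$
is positive and locally Lipschitz in $t\in[0,1)$. At a time of differentiability, its derivative equals that of $|X_t(b)-X_t(a)|$ for any minimizing $b$. Since $(1-t)v=-\nabla N*\chi_{D_t}$, Lemma \ref{oneside} gives
$$
\log\frac{\delta(a,0)}{\delta(a,t)}\le H(a,t):=\int_0^t\bigl(S\chi_{D_s}(X_s(a))+\kappa\bigr)\frac{ds}{1-s}.
$$
By Corollary \ref{thin}(ii) and Lemma \ref{local} respectively,
$$
\liminf_{t\to1}\frac{H(a,t)}{\log\frac1{1-t}}\ge\frac1\beta\quad(a\in E),\qquad
\limsup_{t\to1}\int_E\frac{H(a,t)}{\log\frac1{1-t}}\,da\le(\sigma+\kappa)|E| .
$$
As $H\ge0$, Fatou's lemma gives $|E|/\beta\le(\sigma+\kappa)|E|$. By \eqref{gap}, $|E|=0$.
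\end{proof}

Together with Theorem \ref{sing}(a), this also proves Theorem \ref{main}.

\section{Collisions take place in codimension at least one}\label{seccoll}

To reach the exponent $d-1$ we must remove both the maximal operator and the additive constant from Lemma \ref{oneside}. Lemma \ref{static} does so at scales where the density of the patch is close to $0$ or $1$. Lemma \ref{logistic} will show that intermediate densities do not last.

For a bounded Borel set $D$, with $w=N*\chi_D$, define
$$
\phi_D(x,\ell)=P_{\ell^2}\chi_D(x),\qquad R_D(x,\ell)=\max_{|y-x|=\ell}\frac{|\nabla w(y)-\nabla w(x)|}\ell .
$$
Let $h_{D,\eps}(x)$ be the supremum of $\bigl(R_D(x,\ell)-|T\chi_D(x)|\bigr)_+$ over all $\ell>0$ for which $\phi_D(x,\ell)\notin[\eps,1-\eps]$.

\begin{lemma}\label{static}
For each $\eta>0$ there is $\eps=\eps(d,\eta)\in(0,\frac12)$ such that $\int_Dh_{D,\eps}\le\eta|D|$ for every bounded Borel set $D$.
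\end{lemma}

\begin{proof}
Let $0<\theta<\frac12$ be a parameter. We use repeatedly the following consequence of \eqref{asym}:
\begin{equation}\label{holder}
\int_ELf\le C|E|^{1-1/p_0}\|f\|_{p_0}.
\end{equation}

\emph{High density.} Let $U$ be the union of the dyadic cubes $Q$ with $|Q\setminus D|\le\theta|Q|$, and let $V=U\setminus D$. Summing over the maximal cubes gives $|V|\le2\theta|D|$. Suppose $\phi_D(x,\ell)>1-\eps$. If $\eps$ is small in terms of $d$ and $\theta$, every dyadic cube with side in $(\ell/2,\ell]$ that meets $B(x,\ell/\theta)$ is one of these cubes. Hence $B(x,\ell/\theta)\subset D\cup V$. The potential of a ball is quadratic inside it, so $|\nabla^3N*\chi_{D\cup V}|\le C\theta/\ell$ on $B(x,\ell)$. Since $\chi_D=\chi_{D\cup V}-\chi_V$, we get, for $x$ outside a null set independent of $\ell$,
$$
R_D(x,\ell)\le|T\chi_{D\cup V}(x)|+C\theta+CL\chi_V(x)\le|T\chi_D(x)|+C\theta+CL\chi_V(x).
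$$
By \eqref{holder}, the integral over $D$ of the last two terms is at most $C\theta^{1/p_0}|D|$.

\emph{Low density.} Let $Q_i$, with side $l_i$, be the Calder\'on--Zygmund cubes of $\chi_D$ at height $\theta$. They cover almost all of $D$, and $\sum|Q_i|\le|D|/\theta$. Write $\chi_D=g+\sum b_i$ as usual. Then $0\le g\le C\theta$ and $\|g\|_1=|D|$. Each $b_i$ is supported in $Q_i$, has mean zero, and satisfies $|b_i|\le1$ and $\|b_i\|_1\le C\theta|Q_i|$.

Let $Z_i$ be the set of $x\in D\cap3Q_i$ such that $\phi_D(x,\ell)<\eps$ for some $\ell\le l_i$. For such $x$ and $\ell$ we have $B(x,\ell)\subset5Q_i$ and $|D\cap B(x,\ell)|\le C\eps|B(x,\ell)|$. The Besicovitch covering theorem gives $|Z_i|\le C\eps|Q_i|$. So $Z=\bigcup Z_i$ has measure at most $C\eps|D|/\theta$. On $Z$ we use $R_D\le CL\chi_D$, and by \eqref{holder}
$$
\int_ZL\chi_D\le C(\eps/\theta)^{1-1/p_0}|D| .
$$

Now let $x\in D\setminus Z$ and $\phi_D(x,\ell)<\eps$, and put $d_i=\dist(x,Q_i)$. By the definition of $Z$, $l_i\le\max(\ell,d_i)$ for every $i$. The cubes with $d_i\le2\ell$ therefore lie in $B(x,C\ell)$, and by \eqref{sup} the sum of the corresponding $b_i$ contributes at most $C\theta^{1/d}$ to $R_D(x,\ell)$. If $d_i>2\ell$, then $l_i\le d_i$, and since $b_i$ has mean zero it contributes at most $C\theta(l_i/d_i)^{d+1}$. Thus
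$$
R_D(x,\ell)\le CLg(x)+C\theta^{1/d}+C\theta\,\Gamma(x),\qquad\Gamma(x)=\sum_i\Bigl(\frac{l_i}{l_i+\dist(x,Q_i)}\Bigr)^{d+1}.
$$
By \eqref{holder}, $\int_DLg\le C\theta^{1-1/p_0}|D|$. By the maximal theorem in $L^2$,
$$
\int_D\Gamma\le C\sum_i\int_{Q_i}\mathcal M\chi_D\le C\theta^{-1/2}|D| .
$$

Altogether, $\int_Dh_{D,\eps}\le C\bigl(\theta^{1/p_0}+(\eps/\theta)^{1-1/p_0}\bigr)|D|$. Choose first $\theta$ and then $\eps$.
\end{proof}

Next we measure how far the patch is from being evenly distributed at scale $2^k$. Fix $0<\kappa<1$. For $k\in\mathbb Z$ and a given time $t$, put
$$
g_k=P_{\kappa^24^k}\chi_{D_t},\qquad W_k=P_{4^{k+2}}(g_k^2)-(P_{4^{k+2}}g_k)^2,\qquad\underline W_k(x)=\min_{B(x,2^{k+1})}W_k .
$$
Thus $W_k(y)$ is the variance of $g_k$ for the Gaussian weight $p_{4^{k+2}}(\cdot-y)$. We have $\int W_k=\|g_k\|_2^2-\|P_{4^{k+2}}g_k\|_2^2$, and $\sum_ke^{-2\kappa^24^ku}(1-e^{-2\cdot4^{k+2}u})$ is bounded for $u>0$. So Plancherel's theorem gives
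\begin{equation}\label{square}
\sum_k\int_\Rd W_k\le C_\kappa|D_t| .
\end{equation}

\begin{lemma}\label{logistic}
Let $a_0,\dots,a_n$ be distinct points. Put $x=X_t(a_0)$ and
$$
\ell=\min_{1\le i\le n}|X_t(a_i)-x|,\qquad\phi=\phi_{D_t}(x,\ell),\qquad\Lambda=1+L\chi_{D_t}(x).
$$
Then $\ell$ and $\phi$ are locally Lipschitz functions of $t\in[0,1)$. For almost every $t$,
\begin{equation}\label{ell}
(1-t)|\ell'|/\ell\le R_{D_t}(x,\ell)\le C\Lambda
\end{equation}
and, with $k$ defined by $2^k<\ell\le2^{k+1}$,
\begin{equation}\label{logi}
\bigl|(1-t)\phi'+\phi(1-\phi)\bigr|\le C\Lambda\bigl(\kappa+\underline W_k(x)^{1/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{ell} follows by differentiating a minimizing distance and using \eqref{asym}. Let $w=N*\chi_{D_t}$. Differentiating $\phi=(1-t)\int_{D_0}p_{\ell^2}(X_t(b)-x)\,db$, we find
$$
(1-t)\phi'+\phi(1-\phi)=\int_{D_t}F(z)\,dz,
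$$
where
$$
F(z)=-\nabla p_{\ell^2}(z-x)\cdot(\nabla w(z)-\nabla w(x))+(1-t)\ell'\,\partial_\ell\bigl[p_{\ell^2}(z-x)\bigr]-\phi\,p_{\ell^2}(z-x).
$$
Since $\Delta w=\chi_{D_t}$, the integrals of the three terms over $\Rd$ are $\phi$, $0$ and $-\phi$. Hence $\int_\Rd F=0$. By \eqref{asym}, \eqref{ell} and the bound $\mathcal M(|\nabla^2w|)(x)\le\Lambda$,
$$
|F(z)|\le C\Lambda\,p_{2\ell^2}(z-x),\qquad\|\nabla F\|_1\le C\Lambda/\ell .
$$
The second of these estimates gives
$$
\Bigl|\int(\chi_{D_t}-g_k)F\Bigr|\le\|F-P_{\kappa^24^k}F\|_1\le C\kappa\Lambda .
$$
If $|y-x|\le2^{k+1}$, then $p_{2\ell^2}(z-x)\le Cp_{4^{k+2}}(z-y)$. So the first estimate and the Cauchy--Schwarz inequality give
$$
\Bigl|\int g_kF\Bigr|=\Bigl|\int\bigl(g_k-P_{4^{k+2}}g_k(y)\bigr)F\Bigr|\le C\Lambda\,W_k(y)^{1/2}.
$$
Minimizing over $y$ proves \eqref{logi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coll}]
By \eqref{haus} it is enough to show that $\mu_c(A(\beta,M))=0$ for all $\beta<1$ and all $M$. Suppose not. Then there is a compact set $A\subset A(\beta,M)$ of collision points with $\mu(A)>0$. Let $E=D_0\cap X_1^{-1}(A)$. In this proof constants may also depend on $|D_0|/|E|$.

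Choose $\xi\in A$ at random with law $\mu/\mu(A)$. Given $\xi$, choose $a_0,a_1,\dots$ independently with law $\nu_\xi$. Then $a_0$ is uniformly distributed in $E$. Almost surely all the $a_i$ end at $\xi$, and they are distinct because $\nu_\xi$ has no atoms. For $j\ge1$ let $\ell_j,\phi_j,k_j$ be the quantities of Lemma \ref{logistic} with $n=2^j$. As there, $x=X_t(a_0)$ and $\Lambda=1+L\chi_{D_t}(x)$. By \eqref{asym} and H\"older's inequality,
\begin{equation}\label{Lam}
\E\Lambda^2\le C\qquad\text{for all }t .
\end{equation}

\emph{Step 1. Few of the scales $\ell_j$ are uneven.} We claim that for every $t$
\begin{equation}\label{few}
\sum_{j\ge1}\E\,\underline W_{k_j}(x)\le C_\kappa .
\end{equation}
Condition on $\xi$ and put $\nu=(X_t)_\#\nu_\xi$. Condition also on $x$, and let $q_k=\nu(B(x,2^k))$, which is almost surely positive. The probability that $k_j=k$ is
$$
(1-q_k)^{2^j}-(1-q_{k+1})^{2^j}\le q_{k+1}\,2^j(1-q_k)^{2^j-1}.
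$$
The sum of these numbers over $j\ge1$ is at most $2q_{k+1}\sum_{i\ge0}(1-q_k)^i=2q_{k+1}/q_k$. By Fubini's theorem and the definition of $\underline W_k$,
$$
\sum_j\E\bigl[\underline W_{k_j}(x)\bigm|\xi\bigr]\le2\sum_k\int W_k(y)\int_{B(y,2^{k+1})}\frac{d\nu(x)}{\nu(B(x,2^k))}\,d\nu(y).
$$
The inner integral is at most $C$, because $B(y,2^{k+1})$ can be split into $C$ sets of diameter at most $2^k$. Moreover $\int(X_t)_\#\nu_\xi\,d\mu(\xi)=\rho_t\,dx\le dx/(1-t)$. Integrating in $\xi$ and using \eqref{square}, we obtain \eqref{few}.

\emph{Step 2. Intermediate densities are rare.} Fix an integer $J\ge1$. For nonnegative random functions $Y_j(t)$ write
$$
\langle Y_j\rangle=\limsup_{t\to1}\frac1{\log\frac1{1-t}}\int_0^t\frac1J\sum_{j=1}^J\E\,Y_j(s)\,\frac{ds}{1-s}.
$$
This average is subadditive and satisfies the Cauchy--Schwarz inequality. Divide \eqref{logi} by $1-t$ and integrate in time. Since $0\le\phi_j\le1$, the term $\phi_j'$ contributes at most $1$. By \eqref{Lam} and \eqref{few},
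\begin{equation}\label{rare}
\langle\phi_j(1-\phi_j)\rangle\le C\kappa+C_\kappa J^{-1/2}.
\end{equation}

\emph{Step 3. Comparison of the rates.} Let $\eta>0$ and take $\eps$ from Lemma \ref{static}. If $\phi_j\in[\eps,1-\eps]$, then $\phi_j(1-\phi_j)\ge\eps/2$. So in all cases
$$
R_{D_t}(x,\ell_j)\le|T\chi_{D_t}(x)|+h_{D_t,\eps}(x)+C\eps^{-1/2}\Lambda\bigl(\phi_j(1-\phi_j)\bigr)^{1/2}.
$$
Apply Lemma \ref{local} to the first term, Lemma \ref{static} to the second, and \eqref{Lam} and \eqref{rare} to the third. We get
\begin{equation}\label{upper}
\langle R_{D_t}(x,\ell_j)\rangle\le1+C\eta+C\eps^{-1/2}\bigl(\kappa+C_\kappa J^{-1/2}\bigr)^{1/2}.
\end{equation}
On the other hand, almost surely $\ell_j(0)>0$ and, by Corollary \ref{thin}(i), $\ell_j(t)\le C_3(1-t)^{1/\beta}$. By \eqref{ell},
$$
\liminf_{t\to1}\frac1{\log\frac1{1-t}}\int_0^tR_{D_s}(X_s(a_0),\ell_j(s))\,\frac{ds}{1-s}\ge\frac1\beta .
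$$
By Fatou's lemma the left side of \eqref{upper} is at least $1/\beta$. Let $J\to\infty$, then $\kappa\to0$, and then $\eta\to0$. We obtain $1/\beta\le1$, a contradiction. Hence $\dim\mu_c\le d-1$.

Finally suppose that $\mu\ne\mu_c$. Then the Borel set $\{a\in D_0:\nu_{X_1(a)}(\{a\})>0\}$ has positive volume, and it meets each fibre of $X_1$ in a countable set. By the Lusin--Novikov theorem it is a countable union of Borel sets on which $X_1$ is injective. One of them has positive volume.
\end{proof}

Let us describe the case that remains open. If $D_0$ is open, every $a\in D_0$ is joined to $\partial D_0$ by a continuum on which $X_1$ is constant. To see this, pull back by $X_t$ a shortest segment from $X_t(a)$ to $\partial D_t$ and take a Hausdorff limit along a sequence $t\to1$. The lengths of the segments tend to zero because $|D_t|$ does. So an open patch is filled by continua, each of which is crushed to a point, like the chords of the ellipse. By Theorem \ref{coll}, the bound $\dim\mu\le d-1$ can fail only if a set of positive volume meets each of these continua at most once.

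Families of curves with this property occur in smooth dynamics \cite{Mi}. There too, a mismatch of exponents forces conditional measures to have atoms \cite{RW}, and the proof above was guided by that principle. We do not know whether a smooth aggregation patch can produce such a family.

\end{document}
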